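\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\indic}{\mathbf{1}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\diver}{div}
\DeclarePairedDelimiter{\abs}{|}{|}
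\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title[A dimension-free spectral inequality]
{A dimension-free spectral inequality and unique continuation for
Schr\"odinger operators in infinitely many variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35B60; Secondary 35J10, 35R15, 60E15, 81T08.}
\keywords{Spectral inequality, unique continuation, small ball estimate,
Wiener space, frequency function, hypercontractivity.}

\begin{document}

\begin{abstract}
We prove a spectral inequality for confining Schr\"odinger operators with
constants that do not depend on the number of variables. The sensor set is an
arbitrary measurable set and enters only through its probability in a reference
ground state. The potential is the sum of a uniformly convex part, which may
contain extensive interactions, and a measurable, possibly unbounded
perturbation. As a consequence, unique continuation from sets of positive
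measure holds on Wiener space without any analyticity. The inequality also
applies to the quartic field on the circle. The proof combines a frequency
function in moving Gaussian coordinates with reverse hypercontractivity and the
Carbery--Wright inequality.
\end{abstract}
\maketitle

\section{Introduction, main results, and discussion}

Let $H$ be a lower semibounded selfadjoint operator in $L^2(\mu)$ and let
$\omega$ be a measurable set, called the sensor set. A \emph{spectral
inequality} is a bound
\begin{equation}\label{eq:abstract}
 \norm{f}_{L^2(\mu)}\le C(\lambda,\omega)\norm{f}_{L^2(\omega,\mu)}
 \quad\text{for all}\quad f\in\Ran\indic_{(-\infty,\lambda]}(H).
\end{equation}
It quantifies the statement that a state of finite energy cannot vanish on
$\omega$.

In a fixed dimension such bounds are well understood. They were proved for open
subsets of compact manifolds in \cite{JL}. The propagation of smallness theorem
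of Logunov and Malinnikova \cite{LM} leads to measurable sensor sets without
analyticity of the coefficients, see \cite{BM,LBM}. For heat equations with
bounded potentials we refer to \cite{WZ}, and for qualitative unique
continuation with a fixed number of particles to \cite{Ga}. The constants in
these results depend on the dimension. This is built into the methods: one counts
subcubes, chains balls, or uses Sobolev embeddings. Even the admissible class of
potentials degenerates, since the optimal local integrability in $\RR^n$ is
$L^{n/2}$, see \cite{JK,KT}.

Estimates that are free of the dimension are known for a different reason. The
spectral subspaces of the harmonic oscillator consist of polynomials times the
ground state, and for polynomials there is the inequality of Carbery and Wright
\cite{CW}; see \cite{NSV} for analytic functions. These results are proved by
restriction to lines. That argument is lost as soon as the oscillator is
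perturbed by a bounded measurable potential, or by a smooth interaction that is
not analytic.

This leaves the following problem. \emph{Does \eqref{eq:abstract} hold for
non-analytic potentials uniformly in the number of variables, and does unique
continuation survive when that number is infinite?} In its simplest form it asks
whether a nonzero function on Wiener space with $\abs{Lf}\le M\abs{f}$, where $L$
is the Ornstein--Uhlenbeck operator, can vanish on a set of positive measure. We
have not seen the problem stated as a formal conjecture, and we know of no
earlier answer even in this case. We show that the uniform inequality holds and
that such a function cannot vanish on a set of positive measure.

We consider operators $-\Delta+V+W$ in $L^2(\RR^n)$, where $V$ is of the
following type.

\begin{assumption}\label{ass:V}
The real potential $V\in C^\infty(\RR^n)$ satisfies one of the two conditions
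\begin{enumerate}[(i)]
 \item $2\le\nabla^2V\le2K^2$ in the sense of matrices, for some $K\ge1$;
 \item $V(x)=\sum_j\kappa_j^2x_j^2$ with arbitrary $\kappa_j\ge1$. In this case
 we put $K=1$.
\end{enumerate}
\end{assumption}

Let $\phi>0$ be the normalized ground state of $-\Delta+V$, let $E_0$ be its
energy, and let $\mu=\phi^2\dd x$. Division by $\phi$ transforms $-\Delta+V-E_0$
unitarily into
\[
 H_0=-\Delta-2\nabla\log\phi\cdot\nabla,\qquad
 \langle H_0f,f\rangle_{L^2(\mu)}=\int\abs{\nabla f}^2\dd\mu .
\]
We write $P_s=\e^{-sH_0}$ and $\norm{f}_p=(\int\abs f^p\dd\mu)^{1/p}$, also for
$p<1$.

\begin{assumption}\label{ass:W}
The function $W$ is real and measurable, and for some $M\ge2$ and $\beta\ge1$
\begin{enumerate}[(i)]
 \item its negative part satisfies $\int\e^{12W_-}\dd\mu\le M$;
 \item for all $p\ge2$, $q=p^\beta$, and $0<s\le p/q$ we have
 \begin{equation}\label{eq:W}
  \norm[\big]{(P_s\abs W^q)^{1/q}}_p\le Mq^{3/2}/p .
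 \end{equation}
\end{enumerate}
\end{assumption}

By Jensen's inequality, the left-hand side of \eqref{eq:W} lies between
$\norm W_p$ and $\norm W_q$. Hence every bounded $W$ satisfies
Assumption~\ref{ass:W} with $\beta=1$. More generally, part~(ii) holds with
$\beta=\max\{1,2\alpha/(3\alpha-2)\}$ if
\begin{equation}\label{eq:exp}
 \int\exp(c\abs W^\alpha)\dd\mu<\infty
 \quad\text{for some } c>0 \text{ and }\alpha>2/3 .
\end{equation}
We denote by $H=H_0+W$ the form sum, cf.\ Subsection~\ref{ssec:hyper}.

\begin{theorem}[Spectral inequality]\label{thm:spectral}
Under Assumptions~\ref{ass:V} and~\ref{ass:W} there is a constant $C>0$,
depending only on $K$, $M$, and $\beta$, and not on $n$, such that for all
$\lambda\ge1$, all $f\in\Ran\indic_{(-\infty,\lambda]}(H)$, and all measurable
$\omega$ with $\mu(\omega)>0$ we have
\begin{equation}\label{eq:spectral}
 \norm f_{L^2(\mu)}\le
 \Bigl(\frac{2\ell}{\mu(\omega)}\Bigr)^{C\ell^{2\beta}}\norm f_{L^2(\omega,\mu)},
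\end{equation}
where $\ell=\lambda+\log(2/\mu(\omega))$.
\end{theorem}

The two norms in \eqref{eq:spectral} are the usual norms of the wave function
$f\phi$ in $L^2(\RR^n)$ and $L^2(\omega)$, and $\lambda$ is the energy above
$E_0$. The theorem follows from a small ball estimate for the semigroup.

\begin{theorem}[Small ball estimate]\label{thm:small}
Suppose that Assumptions~\ref{ass:V} and~\ref{ass:W} hold, and let $T\in(0,1]$.
There is $C>0$, depending only on $K$, $M$, $\beta$, and $T$, with the following
property. If $g\in L^2(\mu)$ is real, $f=\e^{-TH}g$, and
$\norm g_2\le\e^\Lambda\norm f_2$ with $\Lambda\ge1$, then for all
$\delta\in(0,1/2]$
\begin{equation}\label{eq:small}
 \mu\Bigl(\abs f<(\delta/\ell)^{C\ell^{2\beta}}\norm f_2\Bigr)\le\delta,
 \qquad \ell=\Lambda+\log(1/\delta).
\end{equation}
\end{theorem}

For bounded perturbations of a harmonic system, the dependence on $\mu(\omega)$
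is a power law up to an iterated logarithm in the exponent.

\begin{theorem}\label{thm:loglog}
Let $V$ be as in part~(ii) of Assumption~\ref{ass:V} and let $W$ be bounded. Then
\eqref{eq:spectral} holds with $\beta=1$ and
$\ell=\lambda+\log\log(30/\mu(\omega))$, and $C$ depends only on
$\norm W_\infty$.
\end{theorem}

We turn to infinitely many variables. Given any sequence $\kappa_j\ge1$, let
\begin{equation}\label{eq:infinite}
 \mu=\bigotimes_{j\in\NN}\sqrt{\kappa_j/\pi}\,\e^{-\kappa_jx_j^2}\dd x_j,
 \qquad H_0=\sum_{j\in\NN}(-\partial_j^2+2\kappa_jx_j\partial_j).
\end{equation}
If all $\kappa_j$ equal $1$, then $H_0$ is twice the number operator, that is, a
multiple of the Ornstein--Uhlenbeck operator of Wiener space. Unbounded sequences
describe free quantum fields in finite volume.

\begin{theorem}[Unique continuation]\label{thm:infinite}
In the setting \eqref{eq:infinite}, let $W$ satisfy Assumption~\ref{ass:W}. Then
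\eqref{eq:spectral} and \eqref{eq:small} hold as in Theorems~\ref{thm:spectral}
and~\ref{thm:small}. Moreover, $\e^{-tH}g\neq0$ almost everywhere for every $t>0$
and every $g\in L^2(\mu)\setminus\{0\}$. In particular, every eigenfunction of
$H$ is nonzero almost everywhere.
\end{theorem}

Taking $W=-H_0f/f$ on $\{f\ne0\}$ and $W=0$ elsewhere answers the question above.

\begin{corollary}
In the setting \eqref{eq:infinite}, let $f$ be a real function in the domain of
$H_0$ with $\abs{H_0f}\le M\abs f$ for some $M$. If $f$ vanishes on a set of
positive measure, then $f=0$.
\end{corollary}

\begin{remark}\label{rem:short}
We do not obtain optimal exponents. For fixed $\omega$ and bounded $W$, the
constant in \eqref{eq:spectral} is $\exp(C\lambda^2\log(2\lambda))$. For the
unperturbed oscillator \cite{CW} gives an exponent that is essentially linear in
$\lambda$, and in a fixed dimension the Remez inequality of \cite{LM} is linear
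in the doubling index. What is new here is the uniformity in $n$.
\end{remark}

Let us describe the proof and its sources. We write $\mu$ as the average of the
transition probabilities $P_r(x,\cdot)$ for a very small $r$, and follow
$\e^{(s-r)H}f$ under the measures $P_s(x,\cdot)$. The growth in $s$ is controlled
by a version of Poon's frequency function \cite{Po}. Borell's reverse
hypercontractivity \cite{Bo} bounds the initial frequency for most centres $x$
and so replaces the chain of balls. We then show that $f$ is close to a
polynomial at the scale $r$, and apply \cite{CW}. Comparison with an analytic
function on a small scale is a classical approach to measurable sets, see
\cite{Ve,MV}.

Two difficulties are specific to high dimension. First, with an extensive
interaction the measure $P_r(x,\cdot)$ need not be close to a Gaussian in total
variation, however small the fixed number $r$ is. We therefore change variables,
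using Caffarelli's theorem \cite{Ca} and the heat flow map of Kim and Milman
\cite{KM}. The polynomial is a polynomial in the new variables. Second, there are
no compact neighbourhoods on which an unbounded $W$ could be bounded. As in
\cite{DSV}, where this is done for power growth potentials, we use an a priori
estimate on the solution to replace $\norm W_\infty$ by an effective size. Here
the estimate is hypercontractivity, and at frequency $N$ the effective size is an
$L^q$-norm with $q$ of order $N$. The exponent $2/3$ in \eqref{eq:exp} is the one
familiar from the bound $\norm W_\infty^{2/3}$ for vanishing orders \cite{BK}.

Section~\ref{sec:examples} contains examples and open questions. In
Section~\ref{sec:semigroup} we collect the estimates for the semigroup and
construct the change of variables. Theorems~\ref{thm:spectral}--\ref{thm:loglog}
are proved in Section~\ref{sec:proof}. Section~\ref{sec:infinite} treats
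infinitely many variables. Since $H$ commutes with complex conjugation, it
suffices throughout to consider real functions.

\section{Examples and open questions}\label{sec:examples}

Part~(i) of Assumption~\ref{ass:V} covers anharmonic crystals
\[
 V(x)=\sum_i\bigl(x_i^2+U_0(x_i)\bigr)+\sum_{i\sim j}U_1(x_i-x_j)
\]
on finite graphs of bounded degree, where $U_0$ and $U_1$ are smooth and convex
with bounded second derivatives. It also covers trapped particles with a
mean-field pair interaction of the same type. In both cases $K$ does not depend
on the size of the system, although the interaction energy is extensive.

Convexity cannot simply be dropped. A symmetric double well on the line has
bounded second derivative uniformly in the distance between the wells. As this
distance grows, a combination of the two lowest eigenfunctions loses all its mass
on a half-line of $\mu$-measure $1/2$.

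The form of \eqref{eq:W} is chosen so as to include the quartic field, for which
hypercontractivity gives \eqref{eq:exp} only with $\alpha=1/2$. Let
$(e_k)_{k\in\ZZ}$ be the real trigonometric orthonormal basis of
$L^2(\RR/2\pi\ZZ)$, index the variables in \eqref{eq:infinite} by $k\in\ZZ$, and
put $\kappa_k=\sqrt{1+k^2}$ and $\Phi=\sum_kx_ke_k$. For a real polynomial $U$ of
degree four with positive leading coefficient, let
\[
 W_U=\int_0^{2\pi}{:}U(\Phi(\xi)){:}\dd\xi
\]
be the Wick ordered interaction, see \cite{Si}.

\begin{proposition}\label{prop:field}
For every bounded measurable real function $W'$, the potential $W_U+W'$ satisfies
Assumption~\ref{ass:W} with $\beta=11$.
\end{proposition}

Thus every state of finite energy of this field gives positive probability to
every set of configurations with $\mu(\omega)>0$. The lower bound depends on the
state and on the set only through $\lambda$ and $\mu(\omega)$.

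Three questions remain open. We do not know whether $\ell^2$ in
\eqref{eq:spectral} can be replaced by $\lambda$ for bounded $W$; the example
$n=1$, $V=x^2$, $f=x^k$, $\omega=(-a,a)$ shows that no smaller order is possible.
We do not know whether $2/3$ in \eqref{eq:exp} is optimal. Finally, our proof of
Proposition~\ref{prop:field} does not extend to polynomials of degree six or
more.

\section{Estimates for the semigroup}\label{sec:semigroup}

\subsection{Hypercontractivity}\label{ssec:hyper}

Since $V-\abs x^2$ is convex, the function $\phi\,\e^{\abs x^2/2}$ is log-concave
by \cite[Theorem~6.1]{BL}. The Bakry--\'Emery criterion, see \cite{BGL}, gives
\begin{equation}\label{eq:LSI}
 \Ent_\mu(h^2)\le\int\abs{\nabla h}^2\dd\mu .
\end{equation}
Let $h\ge0$, $a\in\RR$, and $a(t)=1+(a-1)\e^{4t}$. Then
\begin{equation}\label{eq:hyper}
 \norm{P_th}_{a(t)}\le\norm h_a\ \text{ if }a>1,\qquad
 \norm{P_th}_{a(t)}\ge\norm h_a\ \text{ if }0<a<1 .
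\end{equation}
These are the inequalities of Nelson and Gross \cite{Gr} and of Borell \cite{Bo}.
Both follow from \eqref{eq:LSI}: if $h$ and $1/h$ are bounded and
$G=(P_th)^{a(t)/2}$, then
\[
 \frac{\mathrm d}{\mathrm dt}\log\norm{P_th}_{a(t)}
 =\frac{a'(t)}{a(t)^2\norm G_2^2}
 \Bigl(\Ent_\mu(G^2)-\int\abs{\nabla G}^2\dd\mu\Bigr)
\]
whenever $a(t)\ne0$, and the general case is obtained by monotone approximation.
For $a=t\le1/2$ we have $a(t)\le-t$, so that
\begin{equation}\label{eq:reverse}
 \int(P_th)^{-t}\dd\mu\le\Bigl(\int h^t\dd\mu\Bigr)^{-1},\qquad0<t\le1/2 .
\end{equation}

By \eqref{eq:LSI} and the variational formula for the entropy, part~(i) of
Assumption~\ref{ass:W} makes $W_-$ form bounded with respect to $H_0$ with
relative bound at most $1/12$. Hence the form sum $H$ is well defined. Its
semigroup is given by the Feynman--Kac formula
\[
 \e^{-tH}g(x)=\EE_x\Bigl[\exp\Bigl(-\int_0^tW(X_s)\dd s\Bigr)g(X_t)\Bigr],
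\]
where $X$ is the Markov process with semigroup $(P_s)$. All of this, and the next
lemma, hold equally in the setting \eqref{eq:infinite}.

\begin{lemma}\label{lem:hyper}
Let $W\in L^1(\mu)$ satisfy part~(i) of Assumption~\ref{ass:W}, and let
$0<t\le1$.
\begin{enumerate}[(a)]
 \item We have $\norm{\e^{-tH}g}_{2+t}\le M\norm g_2$.
 \item If $W_j\to W$ in $L^1(\mu)$, all $W_j$ satisfy the same condition, and
 $g_j\to g$ in $L^2(\mu)$, then $\e^{-t(H_0+W_j)}g_j\to\e^{-tH}g$ in $L^2(\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
H\"older's inequality gives $\abs{\e^{-tH}g}\le(P_t\abs g^{3/2})^{2/3}Z$, where
\[
 Z(x)^3=\EE_x\exp\Bigl(3\int_0^tW_-(X_s)\dd s\Bigr).
\]
By \eqref{eq:hyper} with $a=4/3$, the first factor has $L^{2+2t}$-norm at most
$\norm g_2$. Let $m=(2+t)(2+2t)/t$, so that $m\ge3$ and $mt\le12$. Jensen's
inequality and stationarity yield $\norm Z_m^m\le\int\e^{mtW_-}\dd\mu\le M$.
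Since $1/(2+t)=1/(2+2t)+1/m$, this proves (a).

By (a), it suffices to prove (b) for a fixed bounded $g$. For the stationary
process, the Feynman--Kac weights converge in probability. They are bounded in
$L^{12}$ by Jensen's inequality, and therefore converge in $L^2$.
\end{proof}

\begin{remark}\label{rem:limit}
Theorem~\ref{thm:small} is stable under the approximations in part~(b). Indeed,
if $g\neq0$, its hypothesis holds for large $j$ with $\Lambda+1$ in place of
$\Lambda$, which only changes $C$. Furthermore,
$\mu(\abs f<c)\le\liminf_j\mu(\abs{f_j}<c_j)$ if $f_j\to f$ in $L^2(\mu)$ and
$c_j\to c$.
\end{remark}

\subsection{Gaussian coordinates}

Let $\gamma$ be the standard Gaussian measure on $\RR^n$. From now on,
$\norm\cdot$ and $\langle\cdot,\cdot\rangle$ without subscript refer to
$L^2(\gamma)$. Put
\[
 K_1=12K,\qquad s_*=1/(4K_1).
\]
Fix a centre $x\in\RR^n$. We write the transition probability as
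$\nu_s=P_s(x,\cdot)=k_s\mu$ and set $b_s=-\nabla\log k_s$.

\begin{lemma}\label{lem:transport}
Let $0<r<s_*$. There are bi-Lipschitz maps $\Theta_s\colon\RR^n\to\RR^n$,
$r\le s\le s_*$, which push $\gamma$ forward to $\nu_s$ and solve
$\partial_s\Theta_s=b_s\circ\Theta_s$, such that the forms
\[
 \fa_s[v]=\int\abs{(\nabla\Theta_s)^{-\mathrm T}\nabla v}^2\dd\gamma,
 \qquad v\in H^1(\gamma),
\]
have the following properties.
\begin{enumerate}[(a)]
 \item The function $s\mapsto\e^{K_1s}s\,\fa_s[v]$ is nondecreasing for each $v$.
 \item There are numbers $0<\sigma_j(s)\le\sqrt{2s}$ such that the form
 $\fa_s^0[v]=\sum_j\sigma_j(s)^{-2}\norm{\partial_jv}^2$ satisfies
 $\abs{\fa_s[v]-\fa_s^0[v]}\le K_1s\,\fa_s^0[v]$.
\end{enumerate}
Moreover, $k_s(1+\abs{b_s}^2)$ is bounded on $[r,s_*]\times\RR^n$.
\end{lemma}

The last bound depends on $x$, $r$, and $n$. It serves only to justify
differentiation.

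\begin{proof}
Suppose first that $V$ is as in part~(ii) of Assumption~\ref{ass:V}. By Mehler's
formula we may take
\begin{equation}\label{eq:mehler}
 \Theta_s(z)_j=\e^{-2\kappa_js}x_j+\sigma_j(s)z_j,\qquad
 \sigma_j(s)^2=\frac{1-\e^{-4\kappa_js}}{2\kappa_j}.
\end{equation}
Here $b_s(y)_j=\sigma_j^{-2}(y_j-\e^{-2\kappa_js}x_j)-2\kappa_jy_j$, and the
differential equation follows from $(\sigma_j^2)'=2-4\kappa_j\sigma_j^2$. We have
$\fa_s=\fa_s^0$, and $s/\sigma_j(s)^2$ increases from $1/2$. Since
$\sigma_j^{-2}>2\kappa_j$, the function $k_s$ is a Gaussian. This proves all
claims.

Now let $V$ be as in part~(i). In terms of a Brownian bridge $(B_t)$ from $0$ to
$0$, the heat kernel of $-\Delta+V$ is
\[
 G_s(x,y)=\frac{\e^{-\abs{x-y}^2/4s}}{(4\pi s)^{n/2}}\,
 \EE\exp\Bigl(-\int_0^sV\bigl(x+\tfrac ts(y-x)+B_t\bigr)\dd t\Bigr).
\]
The expectation is log-concave in $y$ by Pr\'ekopa's theorem, see \cite{BL}. The
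$y$-Hessian of the time integral is at most $\frac23K^2s$, and mixtures of
log-convex functions are log-convex. Therefore
\[
 \frac1{2s}\le-\nabla_y^2\log G_s(x,y)\le\frac1{2s}+\frac23K^2s .
\]
The ground state is a mixture of the functions $G_{1/K}(x',\cdot)$, so that
$0\le-\nabla^2\log\phi\le2K$. Up to factors independent of $y$, we have
$k_s=G_s(x,\cdot)/\phi$, and the Lebesgue density of $\nu_s$ is
$\rho_s=G_s(x,\cdot)\phi$. For $s\le s_*$ it follows that
\begin{equation}\label{eq:hessians}
 -2K\le\nabla b_s-\frac1{2s}\le2K,\qquad
 \frac1{2s}\le-\nabla^2\log\rho_s\le\frac1{2s}+3K .
\end{equation}
In particular, $b_s$ is globally Lipschitz and $k_s$ is uniformly log-concave,
which gives the last claim.

We use Caffarelli's theorem in the following form, see \cite{Ca,CP}: the Brenier
map from a probability density $\e^{-U_0}$ with $\nabla^2U_0\le c_0$ to a
probability density $\e^{-U_1}$ with $\nabla^2U_1\ge c_1>0$ is
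$\sqrt{c_0/c_1}$-Lipschitz. Let $\Theta_r$ be the Brenier map from $\gamma$ to
$\nu_r$. Its inverse is the Brenier map in the other direction. Hence the
singular values of $\nabla\Theta_r$ lie between $(\frac1{2r}+3K)^{-1/2}$ and
$(2r)^{1/2}$.

For $s>r$ define $\Theta_s$ by the flow of $b_s$. The equation
$\partial_sk_s=-H_0k_s$ can be written as
$\partial_s\rho_s+\diver(\rho_sb_s)=0$, so $\Theta_s$ pushes $\gamma$ forward to
$\nu_s$. For a unit vector $\xi$, the vector
$\xi_s=(\nabla\Theta_s)^{-\mathrm T}\xi$ solves $\xi_s'=-(\nabla b_s)\xi_s$. By
\eqref{eq:hessians},
\[
 \abs[\Big]{\frac{\mathrm d}{\mathrm ds}\log\bigl(s\abs{\xi_s}^2\bigr)}\le4K,
 \qquad1\le2r\abs{\xi_r}^2\le1+6Kr .
\]
The first inequality gives (a). Together they give
$\abs{\log(2s\abs{\xi_s}^2)}\le6Ks$, and hence (b) with $\sigma_j(s)^2=2s$.
\end{proof}

In these coordinates the backward heat equation has a symmetric generator on a
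fixed Hilbert space.

\begin{lemma}\label{lem:evolution}
Let $W$ be bounded, let $f$ be a finite linear combination of eigenfunctions of
$H$, and put
\begin{equation}\label{eq:uvF}
 u_s=\e^{(s-r)H}f,\qquad v_s=u_s\circ\Theta_s,\qquad F_s=(Wu_s)\circ\Theta_s .
\end{equation}
Then $v$ is continuous in $H^1(\gamma)$ and continuously differentiable in
$L^2(\gamma)$, and
\begin{equation}\label{eq:evolution}
 \langle v_s',\zeta\rangle=\fa_s[v_s,\zeta]+\langle F_s,\zeta\rangle
 \quad\text{for all}\quad\zeta\in H^1(\gamma).
\end{equation}
Wherever $v_s\ne0$, the quotient $Q(s)=\fa_s[v_s]/\norm{v_s}^2$ satisfies
\begin{equation}\label{eq:Q}
 \abs{(\log\norm{v_s})'-Q(s)}\le\frac{\norm{F_s}}{\norm{v_s}},\qquad
 Q'(s)\ge\frac{(\partial_s\fa_s)[v_s]}{\norm{v_s}^2}
 -\frac{\norm{F_s}^2}{2\norm{v_s}^2}.
\end{equation}
In particular, the frequency $\cN(s)=\e^{K_1s}sQ(s)$ obeys
\begin{equation}\label{eq:frequency}
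 \cN'(s)\ge-s\norm{F_s}^2/\norm{v_s}^2 .
\end{equation}
\end{lemma}

\begin{proof}
By the last claim of Lemma~\ref{lem:transport}, the maps
$h\mapsto h\circ\Theta_s$ and $h\mapsto(b_sh)\circ\Theta_s$ are bounded from
$L^2(\mu)$ to $L^2(\gamma)$, uniformly in $s$. Approximation by test functions
therefore gives the stated regularity, the continuity of $F$, and the chain rule
\[
 v_s'=(H_0u_s+b_s\cdot\nabla u_s)\circ\Theta_s+F_s .
\]
Since $k_sb_s=-\nabla k_s$, for compactly supported Lipschitz functions $h$ we
have
\[
 \int(H_0u_s+b_s\cdot\nabla u_s)\,h\,k_s\dd\mu
 =\int\nabla u_s\cdot\nabla h\dd\nu_s=\fa_s[v_s,h\circ\Theta_s].
\]
This proves \eqref{eq:evolution} by density. The choice $\zeta=v_s$ gives the
first part of \eqref{eq:Q}.

Write $y_s=v_s'-F_s$. From \eqref{eq:evolution} we obtain
\[
 \fa_t[v_t]-\fa_s[v_s]=\langle y_t+y_s,v_t-v_s\rangle+(\fa_t-\fa_s)[v_t,v_s].
\]
Hence $\fa_s[v_s]$ has the derivative
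$2\langle y_s,v_s'\rangle+(\partial_s\fa_s)[v_s]$. As $y_s-Qv_s$ is orthogonal to
$v_s$, it follows that
\[
 \norm{v_s}^2Q'=(\partial_s\fa_s)[v_s]+2\norm{y_s-Qv_s}^2
 +2\langle y_s-Qv_s,F_s\rangle .
\]
Completing the square gives the second part of \eqref{eq:Q}. Finally,
\eqref{eq:frequency} follows from Lemma~\ref{lem:transport}(a) and
$\e^{K_1s}\le2$.
\end{proof}

\section{Proof of the spectral inequality}\label{sec:proof}

\subsection{The estimate at a single centre}

We need the Carbery--Wright inequality \cite[Theorem~8]{CW}: there is an absolute
constant $C_0\ge1$ such that every nonzero real polynomial $R$ on $\RR^n$ of
degree at most $D$ satisfies
\begin{equation}\label{eq:CW}
 \gamma\bigl(\abs R\le\eps\norm R\bigr)\le C_0D\eps^{1/D}
 \quad\text{for all}\quad\eps>0 .
\end{equation}

\begin{proposition}\label{prop:centre}
There are absolute constants $C_1,C_2\ge1$ with the following property. Let
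$N\ge2$, $\delta\in(0,1/2]$, $s_0\in(0,s_*]$, and $r=s_0(\delta/N)^{C_1N}$, and
let $v$ and $F$ be as in Lemma~\ref{lem:evolution}. Suppose that
\begin{equation}\label{eq:hyp1}
 \norm{v_{s_0}}\le\e^N,\qquad\norm{v_{s_0/2}}\ge\e^{-N},
\end{equation}
and that for some $0\le\theta\le1/(100N)$ and some function $w\ge0$ on $[r,s_0]$
\begin{equation}\label{eq:hyp2}
 \norm{F_s}\le w(s)\norm{v_s}^{1-\theta},\qquad
 s_0\int_r^{s_0}\Bigl(\frac{s_0}s\Bigr)^{1/2}w(s)^2\dd s\le N .
\end{equation}
Then $\gamma\bigl(\abs{v_r}<(\delta/N)^{C_2N^2}\bigr)\le2\delta/3$.
\end{proposition}

\begin{proof}
Note that $r\le s_0/4$ and $\int_r^{s_0}w\le\sqrt N\le N$.

\emph{Step 1: a starting point.}
As long as $\norm{v_s}\ge\e^{-4N}$, we have $\norm{v_s}^{-\theta}\le2$, and hence
$(\log\norm{v_s})'\ge Q-2w$ by \eqref{eq:Q}. Starting from $s_0/2$, a continuity
argument shows that $\norm{v_s}\ge\e^{-3N}$ on $[s_0/2,s_0]$. Integration over
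this interval gives $\int_{s_0/2}^{s_0}Q\le4N$. Thus there is
$s_1\in[s_0/2,s_0]$ with
\[
 \cN(s_1)\le16N,\qquad\norm{v_{s_1}}\ge\e^{-3N}.
\]

\emph{Step 2: the frequency stays bounded.}
We claim that
\begin{equation}\label{eq:boot}
 \norm{v_s}\ge\e^{-5N}(s/s_0)^{25N}\quad\text{for}\quad r\le s\le s_1 .
\end{equation}
Suppose that this holds on an interval $[s_2,s_1]$. There we have
$\norm{v_s}^{-\theta}\le2(s_0/s)^{1/2}$. Consequently, by \eqref{eq:hyp2} and
\eqref{eq:frequency},
\begin{equation}\label{eq:bounds}
 s\norm{F_s}^2\le4s_0w(s)^2\norm{v_s}^2,\qquad sQ(s)\le\cN(s)\le20N .
\end{equation}
For $s_2\le s\le t\le s_1$, the Cauchy--Schwarz inequality yields
\[
 \int_s^t\frac{\norm{F_\tau}}{\norm{v_\tau}}\dd\tau
 \le2\bigl(N\log(t/s)\bigr)^{1/2}\le1+N\log(t/s).
\]
In view of \eqref{eq:Q}, this implies
\begin{equation}\label{eq:growth}
 \norm{v_t}\le\e\,(t/s)^{21N}\norm{v_s}.
\end{equation}
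With $t=s_1$ we get $\norm{v_s}\ge\e^{-4N}(s/s_0)^{21N}$, which is strictly
stronger than \eqref{eq:boot}. By continuity, \eqref{eq:boot}--\eqref{eq:growth}
hold on all of $[r,s_1]$. In particular,
\begin{equation}\label{eq:lower}
 \norm{v_r}\ge(r/s_0)^{30N}.
\end{equation}

\emph{Step 3: approximation by a polynomial.}
Let $D=\lceil100N\rceil$, and let $\zeta_s$ be the component of $v_s$ orthogonal
in $L^2(\gamma)$ to all polynomials of degree at most $D$. The form $\fa_s^0$ is
diagonal in the Hermite basis, so that
\[
 \fa_s^0[v_s,\zeta_s]=\fa_s^0[\zeta_s]\ge\frac D{2s}\norm{\zeta_s}^2 .
\]
Using \eqref{eq:evolution}, Lemma~\ref{lem:transport}(b), and Young's inequality,
we find
\begin{align*}
 \tfrac12(\norm{\zeta_s}^2)'
 &\ge\fa_s^0[\zeta_s]-K_1s\,\fa_s^0[v_s]^{1/2}\fa_s^0[\zeta_s]^{1/2}
   -\norm{F_s}\norm{\zeta_s}\\
 &\ge\tfrac12\fa_s^0[\zeta_s]-K_1^2s^2\fa_s^0[v_s]-s\norm{F_s}^2 .
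\end{align*}
Since $K_1s_0\le1/4$ and $\fa_s^0\le2\fa_s$, it follows from \eqref{eq:bounds}
that
\[
 (\norm{\zeta_s}^2)'\ge\frac D{2s}\norm{\zeta_s}^2
 -\Bigl(\frac{5N}{s_0}+8s_0w(s)^2\Bigr)\norm{v_s}^2 .
\]
We multiply by $(r/s)^{D/2}$ and integrate over $[r,s_1]$. By \eqref{eq:growth}
we have $(r/s)^{D/2}\norm{v_s}^2\le\e^2(r/s)^2\norm{v_r}^2$. Therefore
\begin{equation}\label{eq:tail}
 \begin{aligned}
 \frac{\norm{\zeta_r}^2}{\norm{v_r}^2}
 &\le\e^2\Bigl(\frac r{s_1}\Bigr)^2
 +\e^2\int_r^{s_1}\Bigl(\frac rs\Bigr)^2
 \Bigl(\frac{5N}{s_0}+8s_0w(s)^2\Bigr)\dd s\\
 &\le200N\Bigl(\frac r{s_0}\Bigr)^{1/2},
 \end{aligned}
\end{equation}
where the last step uses \eqref{eq:hyp2} and
$(r/s)^2\le(r/s_0)^{1/2}(s_0/s)^{1/2}$.

\emph{Step 4: conclusion.}
Put $\eps=(\delta/(3C_0D))^D$. As $D\le101N$ and $\delta/N\le1/4$, we have
$\eps\ge(\delta/N)^{CN}$ with an absolute constant $C$. By \eqref{eq:tail} we can
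thus fix an absolute constant $C_1$ such that
$\norm{\zeta_r}\le\eps\delta\norm{v_r}/8$. The polynomial $R=v_r-\zeta_r$ then
satisfies $\norm R\ge\norm{v_r}/2$. By \eqref{eq:CW} and Chebyshev's inequality,
\[
 \gamma\bigl(\abs R\le\tfrac\eps2\norm{v_r}\bigr)\le\frac\delta3,\qquad
 \gamma\bigl(\abs{\zeta_r}\ge\tfrac\eps4\norm{v_r}\bigr)\le\frac\delta3 .
\]
Outside these two sets we have $\abs{v_r}\ge\eps\norm{v_r}/4$, and
\eqref{eq:lower} completes the proof.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:spectral} and~\ref{thm:small}}

It remains to verify the hypotheses of Proposition~\ref{prop:centre} for most
centres.

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Truncating $W$ preserves Assumption~\ref{ass:W}, and for bounded $W$ the operator
$H$ has compact resolvent. By Remark~\ref{rem:limit} we may therefore assume that
$W$ is bounded and that $g$ is a finite linear combination of eigenfunctions. We
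normalize $\norm f_2=1$.

Let $A$ be a large constant, depending only on $K$, $M$, and $T$, and put
\begin{gather*}
 p=A^4\ell,\qquad q=p^\beta,\qquad N=\frac qA,\qquad s_0=\frac p{A^2q},\\
 \eta=\frac T2,\qquad m=2+\eta,\qquad\theta=\frac{2m}{\eta q}.
\end{gather*}
Then $N\ge A^3\ell$ and $Ns_0=A\ell$. For large $A$ we have
$s_0\le\min\{s_*,T/2\}$ and $\theta\le1/(100N)$. Let $r$ be as in
Proposition~\ref{prop:centre} and $u_s$ as in \eqref{eq:uvF}. Since
$u_s=\e^{-(T-s+r)H}g$ and $f=\e^{-(s-r)H}u_s$, Lemma~\ref{lem:hyper} gives
\begin{equation}\label{eq:apriori}
 M^{-1}\le\norm{u_s}_2\le\norm{u_s}_m\le M\e^\Lambda,\qquad r\le s\le s_0 .
\end{equation}

We begin with \eqref{eq:hyp1}. For the centre $x$ we have
$\norm{v_s}^2=P_s(u_s^2)(x)$. By Markov's inequality, the first condition in
\eqref{eq:hyp1} fails on a set of centres of measure at most
$M^2\e^{2\Lambda-2N}$. Next, let $t=s_0/2$ and $a=\eta/(m-2t)\in[\eta/m,1]$. By
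H\"older's inequality,
\[
 \int u_t^2\dd\mu\le
 \Bigl(\int\abs{u_t}^{2t}\dd\mu\Bigr)^a\Bigl(\int\abs{u_t}^m\dd\mu\Bigr)^{1-a}.
\]
Hence \eqref{eq:apriori} implies $\int\abs{u_t}^{2t}\dd\mu\ge\e^{-C_3\Lambda}$,
with $C_3$ depending only on $M$ and $T$. By \eqref{eq:reverse} and Markov's
inequality, the second condition in \eqref{eq:hyp1} fails on a set of measure at
most
\[
 \e^{C_3\Lambda-2Nt}=\e^{C_3\Lambda-A\ell}.
\]

We turn to \eqref{eq:hyp2}. Since
$\frac12=\frac1q+\frac{1-\theta}2+\frac\theta m$, H\"older's inequality with
respect to $\nu_s$ gives the first condition with
\[
 w(x,s)=\bigl(P_s\abs W^q(x)\bigr)^{1/q}\bigl(P_s\abs{u_s}^m(x)\bigr)^{\theta/m}.
\]
For large $A$ we have $1/p+\theta/m\le1/(2\ell)$ and $(M\e^\Lambda)^\theta\le2$.
From \eqref{eq:W} and \eqref{eq:apriori} we therefore obtain
\[
 \norm{w(\cdot,s)}_{2\ell}\le\frac{Mq^{3/2}}p\norm{u_s}_m^\theta
 \le\frac{2Mq^{3/2}}p .
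\]
Denote by $I(x)$ the left-hand side of the second condition in \eqref{eq:hyp2}.
Minkowski's inequality yields
\[
 \norm I_\ell\le2s_0^2\cdot\frac{4M^2q^3}{p^2}=\frac{8M^2}{A^3}N,
 \qquad\text{so that}\qquad\mu(I>N)\le(8M^2/A^3)^\ell .
\]

We fix $A$ so large that each of the three exceptional sets has measure at most
$\e^{-3\ell}\le\delta/9$. For all other centres Proposition~\ref{prop:centre}
applies. Since $v_r=f\circ\Theta_r$, it states that the set
$E=\{\abs f<(\delta/N)^{C_2N^2}\}$ satisfies $P_r\indic_E(x)\le2\delta/3$. Hence
\begin{equation}\label{eq:average}
 \mu(E)=\int P_r\indic_E\dd\mu\le\frac\delta3+\frac{2\delta}3=\delta .
\end{equation}
As $N=A^{4\beta-1}\ell^\beta$ and $\ell\ge3/2$, this proves \eqref{eq:small}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectral}]
Apply Theorem~\ref{thm:small} with $T=1$, $g=\e^Hf$, $\Lambda=\lambda$, and
$\delta=\mu(\omega)/2$. It shows that
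$\abs f\ge(\delta/\ell)^{C\ell^{2\beta}}\norm f_2$ on a subset of $\omega$ of
measure at least $\delta$. Integrating over this subset and enlarging $C$ gives
\eqref{eq:spectral}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:loglog}}

In the harmonic case we can start the frequency estimate at a large time, where
\eqref{eq:hyper} is much stronger. Formula \eqref{eq:mehler}, and with it
\eqref{eq:Q}, is valid for all $s\ge r$. Since $\kappa_j\ge1$, the functions
$(1-\e^{-4s})/\sigma_j(s)^2$ are nondecreasing. Below, $C$ denotes constants
depending only on $\norm W_\infty$. As $\norm{F_s}\le\norm W_\infty\norm{v_s}$,
we obtain
\begin{equation}\label{eq:long}
 \abs{(\log\norm{v_s})'-Q}\le C,\qquad\bigl((1-\e^{-4s})Q\bigr)'\ge-C .
\end{equation}

Let $f\in\Ran\indic_{(-\infty,\lambda]}(H)$ with $\norm f_2=1$. Put
$\delta=\mu(\omega)/2$, $m=\log(15/\delta)$, and $S=\log m\ge1$, so that
$\ell=\lambda+S$. Let $s_0=s_*$, and let $r\le s_0/4$ be arbitrary for the
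moment. All $u_s$ lie in the same spectral subspace as $f$. By
Lemma~\ref{lem:hyper} and H\"older's inequality,
\[
 \norm{u_{S+1}}_3\le\e^{C\lambda}\norm{u_S}_2,\qquad
 \norm{u_S}_1\ge\e^{-C\lambda}\norm{u_S}_2,\qquad\norm{u_S}_2\ge\e^{-CS}.
\]
From \eqref{eq:hyper} with $a=3/2$ and $a=1/2$ we get
\[
 \norm{P_{S+1}(u_{S+1}^2)}_m\le\norm{u_{S+1}}_3^2,\qquad
 \norm{P_S(u_S^2)}_{-m}\ge\norm{u_S}_1^2 .
\]
By Markov's inequality, all centres outside a set of measure
$2\e^{-m}\le\delta/3$ satisfy
\[
 \norm{v_{S+1}}\le\e^{C\lambda}\norm{v_S},\qquad\norm{v_S}\ge\e^{-C\ell}.
\]

For such a centre, the first part of \eqref{eq:long} provides a point of
$[S,S+1]$ at which $Q\le C\lambda$. The second part then gives $Q\le C\ell$ on
$[s_0/2,S]$; in particular, $v_s$ does not vanish there. Consequently,
\[
 \norm{v_{s_0}}\le\e^{C\ell}\norm{v_{s_0/2}},\qquad
 \norm{v_{s_0}}\ge\e^{-C\ell^2}.
\]
These constants do not depend on $r$. We may therefore take $N=C\ell$, choose $r$
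as in Proposition~\ref{prop:centre}, and apply that proposition to
$v/\norm{v_{s_0}}$ with $\theta=0$ and $w=\norm W_\infty$. Averaging as in
\eqref{eq:average} gives $\mu(\abs f<(\delta/\ell)^{C\ell^2})\le\delta$, and we
conclude as in the proof of Theorem~\ref{thm:spectral}.\qed

\section{Infinitely many variables}\label{sec:infinite}

In this section $\mu$ and $H_0$ are given by \eqref{eq:infinite}, and $\gamma$ is
the infinite product of standard Gaussians. We write $\Theta_{x,s}$ for the map
\eqref{eq:mehler}. The left-hand side of \eqref{eq:W} is then the norm of
$(x,z)\mapsto W(\Theta_{x,s}(z))$ in $L^p(\mu;L^q(\gamma))$.

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
Let $W_n$ and $g_n$ be the conditional expectations of $W$ and $g$ given
$x_1,\dots,x_n$. They converge to $W$ and $g$ in $L^2(\mu)$. By Jensen's
inequality, $W_n$ satisfies part~(i) of Assumption~\ref{ass:W}. The function
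$W_n(\Theta_{x,s}(z))$ is obtained from $W(\Theta_{x,s}(z))$ by integrating out
$x_j$ and $z_j$ for $j>n$. This operation is a contraction on
$L^p(\mu;L^q(\gamma))$, so $W_n$ also satisfies part~(ii), with the same
constants.

On functions of $x_1,\dots,x_n$, the semigroup of $H_0+W_n$ is the one covered by
Theorem~\ref{thm:small} with $K=1$. Hence \eqref{eq:small} follows from
Remark~\ref{rem:limit}, and \eqref{eq:spectral} is deduced from it as before.

Finally, $\e^{-TH}$ is injective. For $g\neq0$ the hypothesis of
\eqref{eq:small} therefore holds with some finite $\Lambda$, and letting
$\delta\to0$ shows that $\e^{-TH}g\ne0$ almost everywhere. Times $t>1$ are
covered by the semigroup property.
\end{proof}

For the quartic field we use a special case of the moment bounds of Lata{\l}a
\cite{La}, as formulated in \cite[Theorem~1.3]{AW}. If $R$ is a polynomial of
degree at most four on $\RR^n$ with Gaussian mean $\bar R$, then for $q\ge2$
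\begin{equation}\label{eq:latala}
 \norm{R-\bar R}_{L^q(\gamma)}\le Cq^{3/2}\norm{R-\bar R}
 +Cq^2\sup_{\abs{h_i}\le1}\abs{\nabla^4R(h_1,h_2,h_3,h_4)},
\end{equation}
with an absolute constant $C$. Here all tensor norms in the cited theorem, except
the last one, have been bounded by Hilbert--Schmidt norms.

\begin{proof}[Proof of Proposition~\ref{prop:field}]
A bounded summand only changes $M$, so let $W=W_U$. Constants $C$ may depend on
$U$. By Nelson's theorem, $W$ and $\e^{-W}$ belong to $L^p(\mu)$ for every
$p<\infty$, see \cite[Chapter~V]{Si}. This gives part~(i) of
Assumption~\ref{ass:W}.

The conditional expectation of $W$ given the modes $\abs k\le n$ is the same Wick
polynomial of the truncated field, and it converges to $W$ in every $L^q(\mu)$.
It therefore suffices to prove \eqref{eq:W} for truncated fields, with uniform
constants. Let $s\le1$ and $R_x=W\circ\Theta_{x,s}$. We estimate the mean and the
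two terms in \eqref{eq:latala}.

The mean of $R_x$ is $P_sW(x)$. Hypercontractivity for polynomials of degree four
gives $\norm{P_sW}_p\le Cp^2$.

For $d(x)=\norm{R_x-\bar R_x}$ we have
\[
 \norm d_2^2=\langle W,(1-\e^{-2sH_0})W\rangle_{L^2(\mu)}
 \le(2s)^{1/2}\langle W,H_0^{1/2}W\rangle_{L^2(\mu)}.
\]
By the chaos expansion of $W$, the last inner product is at most
\[
 C\sum_{j=1}^4\ \sum_{k_1+\dots+k_j=0}
 \kappa_{k_1}^{-1/2}\kappa_{k_2}^{-1}\cdots\kappa_{k_j}^{-1}.
\]
This is finite by Young's inequality, because $(\kappa_k^{-1/2})\in\ell^3(\ZZ)$
and $(\kappa_k^{-1})\in\ell^a(\ZZ)$ for all $a>1$. The map
$x\mapsto R_x-\bar R_x$ is a polynomial of degree at most three with values in a
Hilbert space. Hence $\norm d_p\le p^{3/2}\norm d_2\le Cp^{3/2}s^{1/4}$.

Finally, $\nabla^4R_x(h_1,\dots,h_4)$ is a fixed multiple of the integral of the
product of the four functions $\sum_k\sigma_k(s)h_{i,k}e_k$. By the inequalities
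of H\"older and Hausdorff--Young, the supremum in \eqref{eq:latala} is at most
\[
 C\sum_k\sigma_k(s)^4\le C\sum_k\min\{s,\kappa_k^{-1}\}^2\le Cs .
\]

Altogether,
\[
 \norm[\big]{(P_s\abs W^q)^{1/q}}_p
 \le C\bigl(p^2+q^{3/2}p^{3/2}s^{1/4}+q^2s\bigr).
\]
For $q=p^{11}$ and $s\le p^{-10}$, the right-hand side is at most $Cq^{3/2}/p$.
\end{proof}

\end{document}
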